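\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\topic}[1]{\medskip\noindent$\bullet$ \textbf{#1}.}
\newcommand{\step}[1]{\smallskip\noindent$\triangleright$ \textsc{#1}.}

\begin{document}
\title[Log Canonical Singularities with Prescribed Dual Complexes]{On the Existence of Log Canonical Singularities\\ with Prescribed Dual Complexes\\ in the Smallest Possible Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

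\begin{abstract}
Which $n$-dimensional polyhedra are dual complexes of log canonical singularities of dimension $n+1$? For $n=3$ we give the complete answer: they are the compact connected polyhedra all of whose links are spheres, discs or real projective planes. In particular, there are \textit{singular} dual complexes in dimension four, which answers a question of Figueroa and Moraga. For arbitrary $n$ we realize in dimension $n+1$ the orbit space of every finite group action on a closed smooth $n$-manifold which is linear and rational near its non-free locus. The singularities are finite quotients of contracted toric complete intersections, built from coloured triangulations.
\end{abstract}
\maketitle

\section{Introduction}

The dual complex of a singularity records how the exceptional divisors of a resolution meet each other. In general it is subject to no restrictions. For log canonical singularities there are strong \textit{local} restrictions, and we investigate whether there are also \textit{global} ones. We work over $\mathbb C$.

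\topic{Dual complexes} Let $(x\in X)$ be a normal singularity with $K_X$ $\mathbb Q$-Cartier, and let $(Y,E)\to X$ be a dlt modification. The dual complex of $E$ has a $k$-cell for each component of an intersection of $k+1$ components of $E$. By de Fernex, Koll\'ar \& Xu \cite[\S2]{dFKX}, its PL homeomorphism type $\mathcal D(x\in X)$ is independent of $Y$. Clearly,
\begin{equation}\label{bound}
\dim X\ \geq\ \dim\mathcal D(x\in X)+1 .
\end{equation}

\begin{theorem}[{Koll\'ar \cite[Thm. 4]{Ko14}}]\label{kollar}
Every finite connected simplicial complex of dimension $\leq n$ is PL homeomorphic to $\mathcal D(x\in X)$ for an isolated normal singularity of dimension $n+1$ with $K_X$ Cartier.
\end{theorem}

\topic{The log canonical case} By an \textit{lc point} we mean a log canonical singularity $(x\in X)$ whose only lc centre is $\{x\}$. Here the components of $E$ are log Calabi--Yau pairs, and their dual complexes are the links of $\mathcal D(x\in X)$. These links are expected to be finite quotients of spheres, and in low dimensions this is known \cite{KX}. So Theorem \ref{kollar} does not extend to lc points.

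Classical examples with equality in (\ref{bound}) are the cusps of Tsuchihashi \cite{Ts}. Koll\'ar \cite{Ko11} realized all closed surfaces in dimension $3$. Figueroa \& Moraga \cite{FM} realized in dimension $4$ the homotopy types of the closed $3$-manifolds which embed in $\R^4$. They asked whether an equivariant polyhedral construction can produce singular dual complexes \cite[Question 7.6]{FM}, and pointed out the difficulty of finding such examples among fourfolds.

\medskip\noindent$\blacktriangleright$ \textbf{Realization Problem} (cf. \cite[(5.1)]{Ko14}, \cite[\S7]{FM}): \textit{Which polyhedra of dimension $n$ are dual complexes of lc points of dimension $n+1$?}

\topic{Results} For fourfolds we solve the problem completely.

\begin{theorem}[Classification in Dimension 4]\label{four}
A non-empty compact connected polyhedron is the dual complex of a four-dimensional lc point if and only if it is

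\emph{(i)} a manifold of dimension $\leq2$, possibly with boundary, or

\emph{(ii)} a $3$-dimensional polyhedron in which the link of every point is a $2$-sphere, a disc or a real projective plane.
\end{theorem}

\noindent Sufficiency follows from a result which holds in all dimensions.

\begin{definition}
A smooth action of a finite group $G$ on a closed manifold $M$ is \textit{rationally linear near its non-free locus} if some invariant neighbourhood of the set of points with non-trivial stabilizer admits an equivariant, stabilizer-preserving local diffeomorphism to a real representation $V$ of $G$ defined over $\mathbb Q$.
\end{definition}

\noindent Examples are the action of the trivial group and all involutions with finitely many fixed points. The space $M/G$ has a canonical PL structure \cite{Il}.

\begin{theorem}[Existence Theorem]\label{main}
Let $Q$ be connected of dimension $n$, and suppose that either

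\emph{(i)} $Q=M/G$ for an action which is rationally linear near its non-free locus, or

\emph{(ii)} $Q$ is a compact smooth manifold, possibly with boundary.

\noindent Then for every $d\geq\max(n+1,2)$ there is a $d$-dimensional lc point $(x\in X)$ such that $2K_X$ is Cartier and $\mathcal D(x\in X)$ is PL homeomorphic to $Q$.
\end{theorem}

\begin{note}
Our singularities are klt away from $x$, but we do not claim that they are isolated. For $n\geq4$ Theorem \ref{main} is not a classification. It says nothing, for instance, about non-smoothable PL manifolds.
\end{note}

In \S\ref{gloss} we introduce \textit{slices} of coloured fans, and in \S\ref{alg} we turn their finite quotients into dual complexes. The rest is topology. We show that slicing can be iterated (\S\ref{iter}), and that a slice can be made to pass near a prescribed set (\S\ref{sat}). Slices are stably parallelizable, but their quotients carry \textit{every} stable tangent bundle (\S\ref{tan}). The proofs are completed in \S\ref{end}. The topological theorems which we quote are stated in Appendix \ref{app}.

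\section{Polyhedral Glossary}\label{gloss}

All groups acting on complexes are finite, and $\cong$ between polyhedra means PL homeomorphism. Our reference for PL topology is \cite{RS}.

\topic{Cones} For a finite simplicial complex $K$ with vertex set $\mathcal V$, let $\cone(K)$ be the set of combinations $x=\sum x_vv$, $x_v\geq0$, whose support is a simplex. This simplex is the \textit{carrier} of $x$. We put $|x|=\sum x_v$ and $|K|=\{|x|=1\}$. Cones turn joins into products.

\topic{Stellar subdivisions} An \textit{equivariant stellar subdivision} of a $\Gamma$-complex is obtained by a sequence of moves, each of which stars an orbit of simplices no two of which lie in a common simplex. Derived subdivisions of invariant subcomplexes are of this kind. The new vertices may be placed at any equivariantly chosen interior points, since this does not affect the abstract complex.

\topic{Toric complexes} A \textit{toric $\Gamma$-complex} is the simplicial complex of a smooth projective fan on which $\Gamma$ acts by lattice automorphisms. Its cone is identified with the ambient vector space. Every rational representation carries such a fan \cite{CHS}. Toric complexes are closed under joins and equivariant stellar subdivisions, which correspond to products and to blow-ups of disjoint orbit closures. We write $\Diamond^b$ for the toric complex of $(\PP^1)^b$, so that $\cone(\Diamond^b)=\R^b$.

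\topic{Slices} A \textit{colouring} of a $\Gamma$-complex $K$ is an equivariant map $\chi:\mathcal V\to C$ to a finite $\Gamma$-set. A simplex $\sigma$ is \textit{colourful} if $\chi(\sigma)=C$. Its face of colour $c$ is denoted by $\sigma_c$. Define
\[
a=(a_c)_{c\in C}:\cone(K)\to\R^C,\qquad a_c(x)=\sum_{\chi(v)=c}x_v .
\]
The \textit{slice} of $K$ is $N=a^{-1}(1,\dots,1)$. It has one cell $\prod_c\sigma_c$ for each colourful $\sigma$. Rescaling identifies it with the fibre over any positive invariant vector.

\begin{lemma}\label{basic}
\emph{(i)} The normal cone in $N$ of the cell of $\sigma$ is $\cone(\operatorname{link}\sigma)$. In particular, $N$ is a PL manifold wherever $\cone(K)$ is one.

\emph{(ii)} Near $(1,\dots,1)$ the map $a$ is an equivariantly trivial PL bundle. So $N$ has an equivariant product neighbourhood $N\times\R^C$.
\end{lemma}

\begin{proof}
(i) holds because $a$ maps the linear span of $\sigma$ onto $\R^C$. For (ii) take a small cube $I$ centred at $(1,\dots,1)$. The cell complexes $a^{-1}(I)$ and $N\times I$ have the same face poset. Subdivide both at equivariantly chosen points lying over the barycentres of the faces of $I$.
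\end{proof}

\begin{definition}
A polyhedron is \textit{presentable} if it is PL homeomorphic to an open subset of $N/\Gamma$, where $N$ is the slice of a coloured toric $\Gamma$-complex.
\end{definition}

\begin{examples}\label{ex}
(i) Products of presentable polyhedra are presentable: take the join, with disjoint sets of colours. Joining with a monochromatic $\Diamond^1$ replaces $N$ by two copies of itself. Hence we may always assume that some colour $0$ is fixed by $\Gamma$.

(ii) $\R$ and $[0,1)$ are presentable, being open in the circle $|\Diamond^2|$ and in its quotient by a reflection.

(iii) The \textit{Dold manifold} $P(j,k)=(S^j\times\mathbb{CP}^k)/(w,z)\sim(-w,\bar z)$ is presentable. Give each factor of $\Diamond^{j+1}*(\Diamond^3)^{*k}$ its own colour. The slice is $S^j\times(S^2)^k$. Let $\mathfrak S_k$ permute the $2$-spheres, and let $\Z/2$ act antipodally on $S^j$ and by a reflection on each $S^2$. Since $(S^2)^k/\mathfrak S_k=\mathbb{CP}^k$, the quotient is semialgebraically homeomorphic to $P(j,k)$. By Theorem \ref{SY} it is PL homeomorphic to it. (Symmetric products of spheres were used for dual complexes of degenerations by Brown \& Mazzon \cite{BM}.)
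\end{examples}

\section{From Toric Slices to Log Canonical Points}\label{alg}

The following construction is an equivariant toric relative of that of Koll\'ar \cite{Ko11}. We deform a reducible Calabi--Yau variety along a negative line bundle and then contract it.

\begin{theorem}\label{realize}
Let $Q$ be a compact connected presentable polyhedron of dimension $n$, and let $d\geq\max(n+1,2)$. Then $Q\cong\mathcal D(x\in X)$ for a $d$-dimensional lc point with $2K_X$ Cartier.
\end{theorem}

\begin{proof}
$Q$ is a connected component of $N/\Gamma$, where $N$ is the slice of the complex $K$ of a fan $\Sigma$. Note that $n=\dim\Sigma-|C|$.

\step{First step: the exceptional divisor} Let $A$ be an abelian variety of dimension $d-n-1$ with trivial action. Let $\PP_c$ be the projective space with coordinates $p_v$, $\chi(v)=c$, and put
\[
Y=X_\Sigma\times A\times\prod_{c\in C}\PP_c .
\]
Let $s_v$ be the canonical section of the toric divisor $D_v$. Then $p_vs_v$ is a section of $\mathcal L_v=\mathcal O(D_v)\otimes\mathcal O_{\PP_{\chi(v)}}(1)$. Define
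\[
E=\{p_vs_v=0\text{ for all }v\in\mathcal V\}\subset Y .
\]
Locally, $E$ is a product of nodes and a smooth variety, of dimension $d-1$. Its strata are the irreducible varieties
\[
E_{\rho,\sigma}=\{p_v=0\text{ for }v\notin\rho,\ \ s_v=0\text{ for }v\in\sigma\},
\]
where $\rho\subseteq\sigma$ are colourful simplices. The nodes along $E_{\rho,\sigma}$ are indexed by $\sigma\smallsetminus\rho$. The minimal strata are copies of $A$. Let $F$ be the finite set of their origins. Every stratum meets $F$.

\step{Second step: the deformation} Take a $\Gamma$-linearized ample bundle $L$ on $Y$. Passing to a power, we may assume that all stabilizers act trivially on its fibres, and that every section of $\bigoplus_v\mathcal L_v\otimes L^2$ over $F$ extends to $Y$. At a point of $F$ the toric coordinates give generators of the lines $\mathcal L_v$ which are permuted by the stabilizer. So there is an invariant section over $F$ with no vanishing component. Extending and averaging, we get an invariant section $(g_v)$ such that $H=\sum_v\operatorname{div}(g_v)$ contains no stratum.

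Let $t$ be the tautological fibre coordinate on the total space $\mathbb L$ of $L^{-1}$, and put
\begin{equation}\label{eqs}
\boxed{\ W=\{p_vs_v=t^2g_v\ \text{ for all }v\in\mathcal V\}\subset\mathbb L .\ }
\end{equation}
Then $W\cap\{t=0\}=E$. Hence, near $E$, the scheme $W$ is a local complete intersection of dimension $d$ in which $E$ is a Cartier divisor. At a point of $E\smallsetminus H$ the units $g_v$ can be absorbed, and $W$ is \'etale locally
\begin{equation}\label{loc}
\{x_1y_1=\dots=x_ry_r=t^2\}\times(\text{smooth}),
\end{equation}
with toric boundary $E$. Moreover, $W$ is smooth at the smooth points of $E$.

The non-normal locus of $W$ thus meets $E$ only in $H\cap\operatorname{Sing}E$, which has codimension $\geq2$ in $E$. In a Cohen--Macaulay scheme each component of this locus has codimension $\leq1$. So $W$ is normal near $E$.

\step{Third step: the lc centres} The normalization of $E$, with the conductor, is an snc pair. It stays lc after adding $\varepsilon H$ for small $\varepsilon>0$. By inversion of adjunction \cite{Ka}, $(W,E+\varepsilon H)$ is lc near $E$. Hence no lc centre of $(W,E)$ which meets $E$ lies in $H$.

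Intersections of lc centres are unions of lc centres \cite{Am}. So every lc centre meeting $E$ passes through a point of $E\smallsetminus H$. By (\ref{loc}) it is a stratum of $E$.

\step{Fourth step: quotient and contraction} Let $\vartheta$ be the product of $dt/t$ with the invariant volume forms of $A$ and of the tori of $X_\Sigma$ and of the $\PP_c$. The residue $\Omega$ of
\[
\vartheta\cdot\prod_v\frac{p_vs_v}{p_vs_v-t^2g_v}
\]
generates $\mathcal O(K_W+E)$ near $E$. The group multiplies $\Omega$ by a character $\omega:\Gamma\to\{\pm1\}$ which does not depend on the linearization of $L$. We now twist the action on the fibres of $\mathbb L$ by $\omega$. This preserves (\ref{eqs}).

After the twist, an element $\gamma$ fixing a point of $W\smallsetminus E$ has $\omega(\gamma)=1$. It preserves $\Omega$, so it is not a pseudoreflection there. Consequently, near $E$, the quotient map $(W,E)\to(W/\Gamma,E/\Gamma)$ is crepant, and $\Omega^{\otimes2}$ descends.

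The morphism $\mathbb L\to\operatorname{Spec}\bigoplus_{i\geq0}H^0(Y,L^i)$ contracts the zero section and is an isomorphism elsewhere. Restrict it to the components of $W$ meeting $E$, normalize, take the Stein factorization, and divide by $\Gamma$. We get a normal variety $X$ in which each connected component of $E/\Gamma$ is contracted to a point. Near these points $\Omega^{\otimes2}$ generates $\mathcal O(2K_X)$, and $(W/\Gamma,E/\Gamma)\to X$ is crepant. By the third step they are lc points.

\step{Fifth step: the dual complex} The dual complex of an lc pair is invariant under crepant proper birational maps \cite[\S2]{dFKX}. It can be computed on any open set meeting all lc centres, because such a set meets the image of every stratum of a dlt modification. So we may work where (\ref{loc}) holds.

There $(W,E)$ is toroidal, and the cone of $E_{\rho,\sigma}$ is the cone over the cube $[0,2]^{\sigma\smallsetminus\rho}$. Its faces correspond to the pairs $\rho\subseteq\rho'\subseteq\sigma'\subseteq\sigma$. Triangulating each cube by the chains between $\rho$ and $\sigma$, we obtain the barycentric subdivision of $N$, equivariantly.

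Take an equivariant toroidal resolution and subdivide it barycentrically twice. The inertia group of each stratum then acts diagonally on its normal directions. So the quotient is quotient-dlt at the generic points of its lc centres, and its complex of strata is $N/\Gamma$. By \cite[\S5]{dFKX} this is its dual complex. We take for $x$ the point corresponding to the component $Q$.
\end{proof}

\section{Slices of Slices}\label{iter}

Theorem \ref{realize} will be applied only once, at the very end. We therefore have to iterate the slicing operation combinatorially. The last step of the next proof uses Cohen's method of dual cones \cite{Co}.

\begin{proposition}[Iteration]\label{pool}
Let $B=N/H$, where $N$ is the slice of a coloured toric $H$-complex $K$ with a fixed colour. Then $B$ has a triangulation $\mathfrak B$ with the following property.

Let $S$ be a toric $\mathfrak S_m$-complex, and let $Z$ be the slice of an equivariant stellar subdivision of $\mathfrak B^{*m}*S$, for a colouring with a fixed colour. Let $Z^\circ\subset Z$ consist of the points with non-zero component in each of the $m$ copies of $\cone(\mathfrak B)$. Then $Z^\circ/\mathfrak S_m$ is presentable.
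\end{proposition}

\begin{proof}
\step{First step} Star all colourful simplices $\rho$ of $K$, in order of decreasing dimension. Give the new vertices $\hat\rho$ the fixed colour $0$, and call the result $K'$. The new vertices span a full subcomplex $\mathcal N$, which is the barycentric subdivision of $N$.

The colourful simplices of $K'$ are the joins $\alpha*\hat\rho_1*\dots*\hat\rho_s$, where $\rho_1\subset\dots\subset\rho_s$ and $\alpha\subset\rho_1$ has all colours except $0$. Put $\Pi(\rho)=\prod_{c\neq0}\rho_c$. For $y\neq0$ in $\cone(\mathcal N)$ let $\rho(y)$ be the smallest member of the chain carrying $y$. The part of the slice of $K'$ contained in $\rho$ is then
\[
P_\rho=\{(y,z):\ y\in|\hat\rho*\mathcal N_{<\rho}|,\ z\in\Pi(\rho(y))\},
\]
where $\mathcal N_{<\rho}$ consists of the chains below $\rho$. Let $\partial P_\rho$ be the part over $|\mathcal N_{<\rho}|$. We claim that
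\begin{equation}\label{ball}
(P_\rho,\partial P_\rho)\ \cong\ \bigl(\textstyle\prod_c\rho_c,\ \partial\prod_c\rho_c\bigr),\quad\text{compatibly with }H .
\end{equation}
Indeed, place each $\hat\rho$ very close to the barycentre of the face of $\rho$ of colour $0$, so that $a(\hat\rho)$ is close to the $0$-th unit vector. The cone over a simplex of $K'$ then meets $N$ if and only if the simplex is colourful, and in that case its relative interior does. This subdivides $N$ into convex cells with the same face poset as the slice of $K'$, which proves (\ref{ball}).

\step{Second step} Subdivide $\mathcal N$ barycentrically twice, and extend this subdivision to $K'$. The quotient of the subdivided $\mathcal N$ by $H$ is simplicial, and we call it $\mathfrak B$. Let $\Gamma=H\wr\mathfrak S_m$.

The given subdivision and colouring lift to a $\Gamma$-invariant subdivision $J'$ of $J=\mathcal N^{*m}*S$. Let $\widetilde Z^\circ$ be the preimage of $Z^\circ$ in the slice of $J'$. Since $J$ is full in $(K')^{*m}*S$, the same moves produce a toric $\Gamma$-complex $K^\sharp\supset J'$.

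We colour $K^\sharp$ as follows. The vertices of $J'$ get the lifted colours. The $m$ copies of $K$ keep disjoint copies of their non-zero colours. Their old vertices of colour $0$ get a fixed colour of $J'$. By the first step, these last vertices occur in no colourful simplex. Hence the slice of $K^\sharp$ contains the open subset
\[
P=\Bigl\{(y,z):\ y\in\widetilde Z^\circ,\ z\in\prod_{i=1}^m\Pi(\rho(y_i))\Bigr\},
\]
where $y_i$ is the $i$-th component of $y$. It remains to show that $P\cong\widetilde Z^\circ$ equivariantly.

\step{Third step} Let $p:P\to\widetilde Z^\circ$ be the projection. Choose an invariant locally finite triangulation of $\widetilde Z^\circ$ in which each simplex lies in a cell and has its vertices in distinct orbits. For a simplex $\theta$, let $D(\theta)$ be its dual cone, with base $\partial D(\theta)$.

It suffices to show that $p^{-1}D(\theta)$ is a cone with base $p^{-1}\partial D(\theta)$, equivariantly for the stabilizer of $\theta$. The homeomorphism is then built by coning, by decreasing induction on $\dim\theta$.

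Let $\pi'$ and $\pi$ be the carriers of $\theta$ in $J'$ and $J$. Let $\rho^{(i)}$ be the value of $\rho(y_i)$ on the interior of $\theta$. By Lemma \ref{basic}(i), the normal cone of $\theta$ is the product of a vector space with $\cone(\operatorname{link}\pi')$. The latter is the product of a vector space with $\cone(\operatorname{link}\pi)$. These splittings respect carriers in $J$, and they can be made equivariant by averaging.

Furthermore, $\operatorname{link}\pi$ is the join of the complexes $\mathcal N_{<\rho^{(i)}}$ and one more complex. As $D(\theta)$ is a truncation of the normal cone, we get a carrier-preserving equivariant homeomorphism
\[
D(\theta)\cong D'\times\prod_i|\hat\rho^{(i)}*\mathcal N_{<\rho^{(i)}}|,
\]
where $D'$ is a cone on which the $\rho(y_i)$ do not depend. The fibre of $p$ depends only on the carrier. Therefore $p^{-1}D(\theta)\cong D'\times\prod_iP_{\rho^{(i)}}$. By (\ref{ball}) this is an equivariant cone with the required base.
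\end{proof}

\begin{corollary}[Cancellation]\label{cancel}
Let $Q$ be a compact polyhedron. If a neighbourhood of $Q\times0$ in $Q\times\R^c$ admits a PL local homeomorphism $F$ to a presentable polyhedron $U$, then $Q$ is presentable.
\end{corollary}

\begin{proof}
Choose a PL embedding $e:Q\to\R^l$. The map $(q,w,u)\mapsto(F(q,w),u+e(q))$ is a local homeomorphism to $U\times\R^l$ which is injective on $Q\times0$. So it is an open embedding near $Q\times0$. After enlarging $c$, we may thus assume that $Q\times\R^c$ is open in some $B=N/H$.

Let $c\geq1$. By Theorem \ref{PL}, some iterated derived subdivision of $\mathfrak B$ contains $Q\times0$ as a full subcomplex. Give its vertices one colour and all other vertices a second colour. The slice is the frontier of a regular neighbourhood of $Q\times0$, hence it is $Q\times S^{c-1}$.

This is presentable by Proposition \ref{pool}, with $m=1$ and $S=\varnothing$. So is its open subset $Q\times\R^{c-1}$, and we conclude by induction.
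\end{proof}

\begin{corollary}\label{double}
Let $Q$ be a compact polyhedron with a collared subpolyhedron $\partial Q$. If the double of $Q$ along $\partial Q$ is presentable, then so is $Q$.
\end{corollary}

\begin{proof}
There is a PL homeomorphism $[0,1]\times[0,1)\cong(0,1]\times[0,1)$ which fixes $\{1\}\times[0,1)$. Applying it in the collar gives $Q\times[0,1)\cong(Q\smallsetminus\partial Q)\times[0,1)$. This is presentable by Examples \ref{ex}, and it contains $Q\times(0,1)$ as an open subset. Now use Corollary \ref{cancel}.
\end{proof}

\section{The Satellite Lemma}\label{sat}

We need slices which follow a given subset of the free part of a group action, and which cut away unwanted normal directions at the fixed points.

\topic{Setting} Let $J_0$ and $S$ be $G$-complexes. Let $\delta$ be a $G$-invariant maximal simplex of $J_0$, with vertices $\delta_c$, $c\in C$, and barycentre $\hat\delta$. In $J=J_0*S$ put
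\[
A=\Bigl\{x\in|J|:\ \sum_{v\in\delta}x_v\leq\tfrac12\Bigr\},\qquad
R=\tfrac12\hat\delta+\tfrac12|S|\ \subset\ A .
\]
The group acts trivially on $\Diamond^b$. Points of $\cone(\delta*S*\Diamond^b)$ are written as $(x,y,u)\in\R^C\times\cone(S)\times\R^b$.

\begin{lemma}[``Satellite Lemma'']\label{satellite}
Let $Q_1\subset R$ and $Q_2\subset A$ be compact invariant sets, with $G$ acting freely on $Q_2$. Let $O$ be a neighbourhood of $Q_2$. Then, for some $b$, there are an equivariant stellar subdivision of $J*\Diamond^b$, coloured by $C\sqcup\{0\}$, and equivariant maps
\[
f_\varepsilon:Q_1\cup Q_2\longrightarrow Z_\varepsilon=\{a_0=1,\ a_c=\varepsilon\text{ for }c\in C\},
\]
depending continuously on $\varepsilon\geq0$, such that:

\emph{(i)} $f_0$ is the inclusion.

\emph{(ii)} For $q\in Q_1\smallsetminus O$ and $\varepsilon>0$ we have $f_\varepsilon(q)=q+\varepsilon\sum_c\delta_c$, and near this point
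\begin{equation}\label{chart}
a_0=2|y|+|u|,\qquad a_c=x_c-|y|/|C| .
\end{equation}
\end{lemma}

\begin{proof}
Star all simplices $\alpha*\beta$ of $J$, with $\varnothing\neq\alpha\subseteq\delta$ and $\beta\neq\varnothing$ disjoint from $\delta$. Do this in order of decreasing dimension, at the midpoint between the barycentres of $\alpha$ and $\beta$. Afterwards the simplices disjoint from $\delta$ triangulate $A$, and the link of $\delta$ is $R$.

Subdivide $A$ barycentrically several times. Then adjacent vertices of $A$ lie in different orbits. Call a vertex \textit{active} if it belongs to a simplex of $A$ meeting $Q_2$. If the mesh is small, active vertices have trivial stabilizers, and no simplex of $R$ meeting $Q_1\smallsetminus O$ has an active vertex.

Let $b$ be the number of $G$-orbits $o$ of pairs $(v,c)$, with $v$ active and $c\in C$. Index the unit vectors $u_o$ of $\R^b$ by these orbits. For each $o$ in turn, star the edges $\{v,u_o\}$ with $(v,c)\in o$. They form one orbit, and no two of them lie in a common simplex. Since $v$ has trivial stabilizer, the edge determines $c$.

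Call the new vertex $w(v,c)$, a \textit{satellite} of $v$. Give $w(v,c)$ and $\delta_c$ the colour $c$, and all other vertices the colour $0$. For inactive $v$ put $w(v,c)=\delta_c$.

Let $q=\sum_v\lambda_vv\in Q_1\cup Q_2$ have carrier $\rho$ in $A$. We claim that $\rho$ and the $w(v,c)$, for $v\in\rho$ and $c\in C$, span a simplex. If $\rho$ has an inactive vertex, then $q\in R$, and we put $\rho^+=\rho*\delta$. Otherwise we put $\rho^+=\rho$.

The orbits of the pairs $(v,c)$, with $v\in\rho$ active, are distinct. Start with the join of $\rho^+$ and the corresponding $u_o$. At the stage $o$ this simplex contains a starred edge only if it contains $u_o$, and then it contains exactly one. Replacing $u_o$ by the new vertex gives a simplex again. This proves the claim.

We may therefore define
\[
f_\varepsilon(q)=\sum_v\lambda_v\Bigl(v+\varepsilon\sum_{c\in C}w(v,c)\Bigr)\ \in\ Z_\varepsilon .
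\]
This is continuous and equivariant, and (i) holds. For $q\in Q_1\smallsetminus O$ the carrier of $f_\varepsilon(q)$ is $\rho*\delta$, and no simplex containing it has a satellite. Nearby points have the form $\sum_ca_c\delta_c+(|y|\hat\delta+y)+u$, where the middle term is $2|y|$ times a point of $R$. This gives (\ref{chart}).
\end{proof}

\noindent We shall always choose $O$ with closure in the free part, and $\varepsilon>0$ small. Then $f_\varepsilon$ maps $O\cap(Q_1\cup Q_2)$ to free points, and on this set it is equivariantly homotopic to the inclusion through free points.

\section{Tangent Bundles of Presentable Manifolds}\label{tan}

For a PL manifold $U$ we denote by $TU$ its tangent microbundle.

\begin{theorem}\label{bundles}
Let $\xi$ be a stable real vector bundle over a finite connected complex $\Lambda$. Then there are a presentable PL manifold $U$ and a map $g:\Lambda\to U$ such that $g^*TU$ is stably isomorphic to $\xi$.
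\end{theorem}

\begin{proof}
Call $\xi$ \textit{realized} if the assertion holds for it. Taking products, we see that sums of realized classes are realized. We shall prove that $(k+1)\xi$ is realized for every $\xi$ and every sufficiently divisible $k>0$. This suffices, because
\[
\xi=(k+1)\xi+(k+1)\xi+(2k+1)(-\xi).
\]

\step{First step: wreath products} Let $\mathsf N_m=O(2)\wr\mathfrak S_m$. Over $B\mathsf N_m$ we have the standard $2m$-plane bundle $\gamma$, the permutation bundle $\pi$, and the signed permutation bundle $\lambda$ given by the determinants of the $m$ blocks.

Let $r=\max(3,\dim\Lambda)$. By Theorem \ref{becker}, $\xi$ is induced from $\gamma$ by a map $\Lambda\to B\mathsf N_m^+$, where we may take $m\geq r+2$. This map factors up to homotopy through $L^+$, where $L$ is a finite $r$-skeleton of $B\mathsf N_m$.

The bundles $\pi$ and $\lambda$ have finite structure groups, so their classes in $\widetilde{KO}(L)$ have finite order. Let $j,k>r$ be multiples of both orders. Let $B=P(j,k)$, as in Examples \ref{ex}(iii), with the triangulation $\mathfrak B$ of Proposition \ref{pool}.

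\step{Second step: a disc which kills a transposition} In the setting of \S\ref{sat} take
\[
G=\mathfrak S_m,\qquad J_0=\mathfrak B^{*m},\qquad S=(\Diamond^2)^{*m},\qquad\delta=\delta_1^{*m},
\]
where $\delta_1$ is a maximal simplex of $\mathfrak B$. The points of $|J|$ having weight $1/(2m)$ in each copy of $\mathfrak B$ form a subset
\[
\Theta=B^m\times S^{2m-1},\qquad R\subset\Theta\subset A .
\]
The complement of its free part $\Theta^f$ has codimension $j+2k+2$. Together with Theorem \ref{dold}, this shows that the natural map
\[
\Theta^f/G\longrightarrow BO(2)^m\times_GEG=B\mathsf N_m
\]
is $r$-connected. So the inclusion of $L$ lifts to a map $L\to\Theta^f/G$. This map is an isomorphism on the fundamental group $(\Z/2)\wr\mathfrak S_m$.

Choose a point $(z_1,\dots,z_m)$ of the sphere $R\subset(\R^2)^m$ with $z_1=z_2$ and no other coincidence. Let $D\subset R$ be a small $(12)$-invariant $2$-disc through it, transversal to the fixed set. The loop $\partial D/(12)$ represents the transposition $(12)$. Attaching a $2$-cell to $L$ along a loop in the same class, we obtain a map
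\[
L\cup e^2\longrightarrow(Q_1\cup Q_2)/G,\qquad Q_1=G\cdot D,
\]
where $Q_2\subset\Theta^f$ is compact and invariant and $L$ maps into $Q_2/G$.

The quotient of $(\Z/2)\wr\mathfrak S_m$ by the normal closure of $(12)$ is abelian. By Theorem \ref{plus}, the inclusion $L\to L\cup e^2$ therefore extends to $L^+$.

\step{Third step: slicing} Apply Lemma \ref{satellite}. The image of $f_\varepsilon$ lies in $Z_\varepsilon^\circ$, and $Z_\varepsilon^\circ/G$ is presentable by Proposition \ref{pool}. Let $U$ be its open set of manifold points.

By Lemma \ref{basic}(i), $U$ contains the images of all free points. Near the image of the centre of $D$, formula (\ref{chart}) identifies $Z_\varepsilon$ with a sphere in $(\R^2)^m\times\R^b$. The stabilizer $\langle(12)\rangle$ acts there as a rotation with fixed set of codimension $2$, so the quotient is again a PL manifold. We have thus obtained a map $h:L^+\to U$.

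The part of $\cone(J*\Diamond^b)$ containing $Z^\circ_\varepsilon$ is $(B\times\R)^m\times(\R^2)^m\times\R^b$. By Theorem \ref{dold}, the tangent bundle of its free quotient pulls back on $L$ to the stable class
\[
\bigl((k+1)\gamma+j\lambda-2\pi\bigr)+\pi+2\pi .
\]
By Lemma \ref{basic}(ii) we must subtract $\R^C=(j+2k+1)\pi$. Hence
\[
h^*TU|_L=(k+1)\gamma+j\lambda-(j+2k)\pi=(k+1)\gamma
\]
stably. By the uniqueness in Theorem \ref{plus}, applied to maps into $BPL$, we have $h^*TU=(k+1)\gamma$ on $L^+$. Composing with $\Lambda\to L^+$ realizes $(k+1)\xi$.
\end{proof}

\section{Proofs of the Main Theorems}\label{end}

\begin{proposition}\label{orb}
If the action of $G$ on the closed smooth $n$-manifold $M$ is rationally linear near its non-free locus, and $M/G$ is connected, then $M/G$ is presentable.
\end{proposition}

\begin{proof}
If the action is free, apply Theorem \ref{bundles} to the tangent bundle of $M/G$, and then Theorem \ref{imm} and Corollary \ref{cancel}.

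Otherwise, let $\varphi$ be the given local diffeomorphism to $V$. Choose an equivariant smooth triangulation of $M$ in which $\varphi$ is PL on a compact invariant neighbourhood $M_1$ of the non-free locus. To get one, pull back a triangulation of $V$ and extend it on the manifold part of $M/G$.

\step{First step: a map to a slice} In the setting of \S\ref{sat}, let $C$ be a union of $n+1$ free orbits. Let $J_0=\Diamond^{|C|}$ with the permutation action, and let $\delta$ be its positive facet. Let $S$ be the join of a toric complex for $V$ with $\Diamond^1$. So $y=(v,r)\in V\times\R$ and $|y|=|v|+|r|$.

Rescale $\varphi$ so that $|\varphi|<1$ on $M_1$. The formula $y=\frac12(\varphi,1-|\varphi|)$ defines a stabilizer-preserving map $M_1\to R$.

The set $A$ is a ball, being the closed complement of a regular neighbourhood of $\delta$ in the sphere $|J|$. Its non-free locus has codimension $>n$, so its free part is $(n-1)$-connected. Hence our map extends equivariantly to $M$, sending the closure of $M\smallsetminus M_1$ onto a compact set $Q_2$ of free points. Let $Q_1$ be the image of $M_1$.

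Lemma \ref{satellite} gives an equivariant map $f:M\to Z=Z_\varepsilon$ which takes free points to free points. Here $Z/G$ is presentable by definition. Let $M_0\subset M_1$ be an invariant regular neighbourhood of the non-free locus, so small that its image avoids the closure of $O$. Let $M'$ be the closure of $M\smallsetminus M_0$.

By (\ref{chart}), $(v,u)$ are equivariant coordinates on $Z$ near $f(M_0)$, and in these coordinates $f=(\varphi/2,0)$. Thus $(q,u)\mapsto(\varphi(q)/2,u)$ induces a local homeomorphism
\begin{equation}\label{germ}
(M_0/G)\times\R^b\longrightarrow Z/G\quad\text{near }u=0 .
\end{equation}

\step{Second step: the tangent bundle} Denote also by $V$ the flat bundle induced by this representation on free quotients. By Lemma \ref{basic}(ii), the submersion $a$ on the vector space $\R\times\R^C\times V\times\R^b$ gives a stable isomorphism $f^*T(Z/G)\cong V$ over $M'/G$.

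Along $\partial M'/G$ this isomorphism is homotopic to the one given by the coordinates $(v,u)$. Indeed, by (\ref{chart}) the map $(r,x,v,u)\mapsto(a_0,(a_c),v,u)$ is there a positive scaling of $r$ followed by equivariant PL shears. So it is equivariantly isotopic to the identity.

The virtual vector bundle $T(M'/G)-V$ is trivialized along the boundary by $d\varphi$. It therefore defines a stable vector bundle $\xi$ on $\Lambda=(M/G)/(M_0/G)$. Take $g:\Lambda\to U$ as in Theorem \ref{bundles}, and regard it as a map on $M/G$ which is constant on $M_0/G$.

Over $M'/G$, the map $(f,g)$ now pulls back the tangent bundle of $(Z/G)\times U$ to $T(M'/G)$, stably. Along the boundary this isomorphism is induced, up to homotopy, by the product of (\ref{germ}) with a chart of $U$.

\step{Third step} By Theorem \ref{imm}, this product extends, after stabilization, to a local homeomorphism from a neighbourhood of $(M/G)\times0$ in $(M/G)\times\R^c$ to $(Z/G)\times U\times\R^l$. Corollary \ref{cancel} completes the proof.
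\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (i), $Q$ is presentable by Proposition \ref{orb}. This includes closed manifolds, with $G$ trivial. Manifolds with boundary follow by Corollary \ref{double}. Now apply Theorem \ref{realize}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
\textit{Necessity.} Let $(Y,E)$ be a dlt modification of a four-dimensional lc point. By the Koll\'ar--Shokurov connectedness theorem, $E$ is connected. By adjunction, the link of each vertex of its dual complex is the dual complex of a projective dlt Calabi--Yau pair of dimension $3$.

By Koll\'ar \& Xu \cite{KX}, such a complex is either empty or a quotient of $S^k$, $k\leq2$, by a finite orthogonal group. So it is empty, one or two points, an interval, a circle, a disc, $S^2$ or $\R\PP^2$. In particular, the local dimension is constant, and (i) or (ii) holds.

\textit{Sufficiency.} Case (i) is contained in Theorem \ref{main}(ii). In case (ii), the points whose link is a disc form a collared boundary. By Corollary \ref{double} and Theorem \ref{realize}, it suffices to show that $Q$ is presentable when this boundary is empty.

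Remove open cone neighbourhoods of the finitely many points with link $\R\PP^2$. What remains is a compact $3$-manifold, which we smooth. Its orientation double cover is bounded by spheres on which the deck transformation acts antipodally. Capping them with balls, we obtain a closed smooth manifold $M$ with an involution such that $Q=M/(\Z/2)$.

The balls map equivariantly to the rational representation $-\mathrm{Id}$ on $\R^3$. So Proposition \ref{orb} applies.
\end{proof}

\noindent By Lemma \ref{basic}, the slice of a toric complex is a closed PL manifold with a product neighbourhood in a vector space. We therefore also get a purely topological statement.

\begin{corollary}
Every compact connected smooth manifold is PL homeomorphic to the quotient of a closed stably parallelizable PL manifold by a finite group of PL homeomorphisms.
\end{corollary}

\appendix
\section{Tools from PL Topology and Homotopy Theory}\label{app}

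\begin{theorem}[{\cite[Ch. I]{Hu}, \cite[Ch. 3]{RS}}]\label{PL}
A compact subpolyhedron $Q$ of a finite complex is a full subcomplex of some iterated derived subdivision. Any two regular neighbourhoods of $Q$, together with their frontiers, are PL homeomorphic.
\end{theorem}

\begin{theorem}[Shiota \& Yokoi \cite{SY}]\label{SY}
Compact polyhedra which are subanalytically homeomorphic are PL homeomorphic. In particular, a subanalytic triangulation of a closed real analytic manifold gives the PL structure of its smooth triangulations.
\end{theorem}

\begin{theorem}[Haefliger \& Poenaru \cite{HP}]\label{imm}
Let $P$ be a compact PL manifold, $U$ a PL manifold without boundary, and $f:P\to U$ a map covered by a stable isomorphism of tangent microbundles. Suppose that near $\partial P$ these data are induced by a local homeomorphism $P\times\R^{c}\to U$ defined near $\partial P\times0$. After multiplying both sides by a Euclidean space, its germ extends to a local homeomorphism defined near $P\times0$.
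\end{theorem}

\begin{theorem}[{Dold manifolds, cf. \cite{Uc}}]\label{dold}
The tautological complex line bundle descends to a real $2$-plane bundle $\eta$ on $B=P(j,k)$, and
\[
TB\oplus\det\eta\oplus\R^2\ \cong\ (j+1)\det\eta\oplus(k+1)\eta .
\]
The classifying map $B\to P(\infty,\infty)=BO(2)$ is $\min(j,2k+1)$-connected.
\end{theorem}

\begin{theorem}[{Plus construction, \cite[IV.1]{We}}]\label{plus}
Let $L$ be a connected complex such that the commutator subgroup of $\pi_1(L)$ is perfect, and let $L^+$ be the plus construction with respect to it. A map from $L$ which kills this subgroup extends to $L^+$, uniquely up to homotopy.
\end{theorem}

\noindent This applies to $B\mathsf N_m$, where $\mathsf N_m=O(2)\wr\mathfrak S_m$ and $m\geq5$, and to its skeleta of dimension $\geq2$. In particular, the standard bundle $\gamma$ extends stably to $B\mathsf N_m^+$.

\begin{theorem}[Becker--Segal splitting]\label{becker}
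Every stable real vector bundle on a finite connected complex is induced from $\gamma$ by a map to $B\mathsf N_m^+$, for all large $m$.
\end{theorem}

\begin{proof}
By the Barratt--Priddy--Quillen--Segal theorem \cite{BP,Se74}, the group completion of $\coprod_mB\mathsf N_m$ is $\Omega^\infty\Sigma^\infty(BO(2)_+)$. Its identity component is the homotopy colimit of the spaces $B\mathsf N_m^+$ \cite{MS,RW}.

The inclusions $\mathsf N_m\subset O(2m)$ respect direct sums. So they induce the infinite loop map to $\Z\times BO$ which extends the inclusion of $BO(2)$. Its restriction to the factor $\Omega^\infty\Sigma^\infty BO(2)$ is surjective on homotopy classes of maps from finite complexes, as a map to $BO$. This is Becker's real version \cite{Be} of Segal's splitting theorem \cite{Se73}.
\end{proof}

\end{document}
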